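# Sharp convergence rates for inverse iteration of the $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hynd and Lindgren proved that rescaled inverse iteration for the Dirichlet $p$-Laplacian converges to a multiple of the ground state. We determine how fast. Convergence is geometric on every bounded domain of $\mathbb R^n$ if $p\le2$ or $p>n$, and on Lipschitz domains for every $p$. We identify the exact ratio. For $2<p\le n$ the error is $O(k^{-1/(p-2)})$ on every bounded domain, and this bound is optimal in the worst case.

## 1. Introduction

Let $1<p<\infty$ and let $\Omega\subset\mathbb R^n$ be bounded, open and connected. For scalars or vectors $z$ put
$$a(z)=|z|^{p-2}z,\qquad Mz=|z|^{p/2-1}z .$$
Let $\lambda=\lambda(\Omega)$ be the minimum of $R(u)=\|\nabla u\|_p^p/\|u\|_p^p$ on $W_0^{1,p}(\Omega)\setminus\{0\}$. Let $\phi>0$ be the minimizer with $\|\phi\|_p=1$. For $u\in L^p(\Omega)$ define $Tu\in W^{1,p}_0(\Omega)$ by
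$$-\Delta_p(Tu)=\lambda\,a(u).$$
Up to scalar factors, $\psi_k=T^ku_0$ is the inverse iteration of Biezuner, Ercole and Martins [BEM]. It is the sequence denoted $\mu_p^ku_k$ in [HL1].

### Previous results

The main theorem of Hynd and Lindgren [HL1] says that $\psi_k$ converges in $W_0^{1,p}$ to some $\psi=T^\infty u_0\in\mathbb R\phi$, and that $R(\psi_k)\to\lambda$ if $\psi\ne0$. They note that $\psi\neq0$ if $u_0>0$ on $\overline\Omega$, or if $0\le u_0\not\equiv0$ and Hopf's lemma holds in $\Omega$.

Later work gives further convergence proofs [Bo], extensions to homogeneous problems in Banach spaces [HL2, Er, LFT], and a scheme for higher eigenvalues [BG]. These results are qualitative. To my knowledge, no rate for the $p$-Laplace iteration was known for $p\ne2$, even on smooth domains. Rates are classical for $p=2$, and Henning [He] obtained them for the semilinear Gross–Pitaevskii problem.

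The linearization at $\phi$ has been studied on domains with at least $C^{1,\alpha}$ boundary [Ta, FT, DS, BL]. Gradient stability of the Poincaré inequality is known on convex and $C^2$ domains [FT, YZ].

### New results

Put
$$A=Da(\nabla\phi),\qquad Q(h,\xi)=\int_\Omega A\nabla h\cdot\nabla\xi,\qquad Q(h)=Q(h,h).$$
Let $\mathcal H$ be the completion under $Q$ of $\mathcal D=\{h\in W_0^{1,p}:Q(h)<\infty\}$. We show below that $Jh=\phi^{p/2-1}h$ defines a bounded map $\mathcal H\to L^2(\Omega)$. Set
$$K=(p-1)\lambda JJ^*.$$
The eigenvalues of $K$ are the numbers $\theta$ for which
$$-\operatorname{div}(A\nabla h)=\theta^{-1}(p-1)\lambda\,\phi^{p-2}h\tag{1.1}$$
has a nonzero weak solution in $\mathcal H$. To measure the worst error near the ground state, define
$$\mathcal N_\eta=\{u\in W_0^{1,p}:\|u\|_p=1,\ R(u)\le\lambda+\eta\},\qquad 
E_k(\eta)=\sup_{u\in\mathcal N_\eta}\|\nabla(T^ku-T^\infty u)\|_p .$$

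**Theorem A.** *Assume that $p\le2$, or $p>n$, or $\Omega$ is Lipschitz. Then $K$ is compact, with eigenvalues $1=\theta_1>\theta_2\ge\theta_3\ge\dots>0$. Let $u_0\in L^p\setminus\mathbb R\phi$ have limit $\psi\ne0$, and put $d_k=\|M\psi_k-M\psi\|_2$.*

1. *The limit $\theta=\lim d_{k+1}/d_k$ exists and lies in $\{\theta_2,\theta_3,\dots\}\cup\{0\}$.*
2. *We have $\|M\nabla\psi_k-M\nabla\psi\|_2^{1/k}\to\theta$ and $(R(\psi_k)-\lambda)^{1/k}\to\theta^2$.*
3. *We have $\theta=\theta_2$ on an open set of data $u_0$ that contains positive functions arbitrarily close to $\phi$.*
4. *For each $q\in(\theta_2,1)$ there are $\eta,C>0$ such that $T^\infty$ does not vanish on $\mathcal N_\eta$ and $E_k(\eta)\le Cq^{k\min\{1,2/p\}}$ for $k\geq1$.*

In particular, Theorem A covers all $p$ on all bounded planar domains.

**Theorem B.** *Let $p>2$ and let $\Omega$ be any bounded domain. There are $\eta,C>0$ such that, for all $u\in\mathcal N_\eta$ and $k\ge1$,*
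$$T^\infty u\ne0,\qquad E_k(\eta)\le Ck^{-1/(p-2)},\qquad R(T^ku)-\lambda\le Ck^{-p/(p-2)} .$$

Every orbit with $\psi\ne0$ enters $\mathcal N_\eta$ after normalization. It therefore obeys the bounds in A(4) and B, with $C$ depending on $u_0$.

**Theorem C.** *Let $2<p\le n$ and $0<\varepsilon_k\to0$. There are a bounded domain $\Omega\subset\mathbb R^n$, integers $k_j\to\infty$, and nonnegative $v_j\in C_c^\infty(\Omega)$ with $\|v_j\|_p=1$ and $R(v_j)\to\lambda$, such that*
$$\operatorname{dist}_{L^p}(T^{k_j}v_j,\mathbb R\phi)\ge\varepsilon_{k_j}k_j^{-1/(p-2)} .$$

**Corollary D.**

1. *Fix $n$ and $p$. A bound $E_k(\eta)\le Cq^k$, with domain-dependent $C,\eta>0$ and $q<1$, holds on every bounded domain in $\mathbb R^n$ if and only if $p\le2$ or $p>n$.*
2. *For every $p$, every bounded domain and every $u_0\ne0$, we have $\psi\ne0$ if and only if $R(\psi_k)\to\lambda$. This holds whenever $u_0\ge0$.*

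The optimality in Theorem C is in the worst-case sense, since the datum depends on $j$. We do not claim that a single orbit is this slow.

**Example.** On an interval, $\theta_2=(p-1)/(2p)$. Indeed, rescale so that $|\phi'|^p+\phi^p=1$ and $\lambda=p-1$. Then $h=\phi\phi'$ satisfies $|\phi'|^{p-2}h'=1-2\phi^p$, so it solves (1.1) with this value of $\theta$. Since $|\phi'|^{2-p}$ and $\phi^{p-2}$ are integrable, (1.1) is a regular Sturm–Liouville problem. As $h$ has exactly one interior zero, it is the second eigenfunction.

**Sources of ideas.** The compactness argument with nonlinear weights follows the spirit of Figalli and Zhang [FZ]. A power $2/p$ as in Lemma 3 is also used in [HLq]. Bochner formulas for logarithms of solutions appear in [KN], and the algebra in Lemma 4 is related to [Sa]. Lemma 9 combines a computation found in [YZ] with compactness. Section 5 uses the discrete Łojasiewicz method, as in [AB]. Section 6 uses the correctors of Cioranescu and Murat [CM].

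## 2. Preliminaries

Constants may depend on $p,n,\Omega$, and $p'=p/(p-1)$. We use the following known facts.

- The eigenvalue $\lambda$ is simple, and every nonnegative eigenfunction is a multiple of $\phi$ [Li, KL].
- We have $\phi\in C^{1,\alpha}_{\rm loc}(\Omega)$ [DB]. Hence $\phi$ is smooth outside $Z=\{\nabla\phi=0\}$.
- The set $Z$ has measure zero [Lo].

The map $T:L^p\to W_0^{1,p}$ is continuous and injective, and $T(cu)=cTu$ for $c\in\mathbb R$. The Mazur map $M:L^p\to L^2$ is a homeomorphism. It is Lipschitz on bounded sets if $p\ge2$.

Put $b(z,y)=|z|^p-|y|^p-p\,a(y)\cdot(z-y)$. The following standard equivalences have constants depending only on $p$ (see [DE]):
$$b(z,y)\asymp|Mz-My|^2\asymp(a(z)-a(y))\cdot(z-y)\asymp(|y|+|z-y|)^{p-2}|z-y|^2,\tag{2.1}$$
$$\int_0^1Da(y+t(z-y))\,dt\asymp(|y|+|z-y|)^{p-2}\,\mathrm{Id},\tag{2.2}$$
$$|a(z)-a(y)|\asymp(|y|+|z|)^{p/2-1}|Mz-My|.\tag{2.3}$$

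Throughout, we write $e=M\phi$, a unit vector in $L^2$, and
$$s=\frac{|\nabla\phi|}{\phi},\qquad \delta(u)=\|\nabla u\|_p^p-\lambda\|u\|_p^p,\qquad G(h)=\int(|\nabla\phi|+|\nabla h|)^{p-2}|\nabla h|^2 .$$
On bounded subsets of $W^{1,p}_0$ we have, using Hölder's inequality when $p<2$,
$$\|\nabla h\|_p^{\max\{2,p\}}\le CG(h).\tag{2.4}$$

**Lemma 1.** *If $0\ne u\in W_0^{1,p}$ and $v=Tu$, then*
$$R(v)\le\lambda(\|u\|_p/\|v\|_p)^{p-1}\le R(u),\tag{2.5}$$
$$\lambda\|Mv-Mu\|_2^2\le C_p\,(\delta(u)-\delta(v)).\tag{2.6}$$

*Proof.* Let $\Lambda$ be the middle term of (2.5). As in [HL1], testing the equation with $v$ and with $u$ gives $R(v)\le\Lambda\le R(v)^{1/p'}R(u)^{1/p}$. This implies (2.5). Testing with $u-v$ gives
$$\delta(u)-\delta(v)=\int b(\nabla u,\nabla v)+\lambda\int b(v,u),$$
and (2.6) follows from (2.1). ∎

## 3. The linearized problem on rough domains

### Hardy inequalities

**Lemma 2.** *For $h\in W_0^{1,p}$ and $\mu=|h|/(\phi+|h|)$,*
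$$\lambda\int\phi^{p-1}\mu|h|+\tfrac12\int\mu^2|\nabla\phi|^p\le10\,G(h).\tag{3.1}$$
*For $h\in\mathcal D$ and $g=h/\phi$,*
$$\int\phi^p\big[(1+s^p)g^2+s^{p-2}|\nabla g|^2\big]\le CQ(h),\tag{3.2}$$
$$Q(h)-(p-1)\lambda\|Jh\|_2^2=\int\phi^2A\nabla g\cdot\nabla g.\tag{3.3}$$

*Proof.* Write $\alpha=|\nabla\phi|$ and $\beta=|\nabla h|$. The function $h^2/(\phi+|h|)$ is a Lipschitz function of $(\phi,h)$ bounded by $|h|$, so it lies in $W_0^{1,p}$. Testing the equation of $\phi$ with it gives
$$\lambda\int\phi^{p-1}\mu|h|+\int\mu^2\alpha^p\le\int2\mu\alpha^{p-1}\beta .$$
Where $\beta\le\mu\alpha/4$, the last integrand is at most $\mu^2\alpha^p/2$. Elsewhere $\mu(\alpha+\beta)\le5\beta$, so it is at most $10(\alpha+\beta)^{p-2}\beta^2$. This proves (3.1).

Now let $h\in\mathcal D$. Apply (3.1) to $\varepsilon h$, divide by $\varepsilon^2$ and let $\varepsilon\to0$. Fatou's lemma bounds the first term of (3.2). The bound on the second follows from $\phi\nabla g=\nabla h-g\nabla\phi$.

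Finally, test with $h^2/(\phi+\varepsilon|h|)$. By (3.2), dominated convergence applies as $\varepsilon\to0$ and gives
$$\lambda\|Jh\|_2^2=\int\big(2g\,a(\nabla\phi)\cdot\nabla h-g^2|\nabla\phi|^p\big).$$
Since $A\nabla\phi=(p-1)a(\nabla\phi)$, this is (3.3). ∎

In particular, $J$ is bounded.

**Lemma 3.** *Let $p\le2$ and $h\in W_0^{1,p}$. Then $w_h=(\phi+|h|)^{1-2/p}|h|^{2/p}$ lies in $W_0^{1,p}$, and $\|\nabla w_h\|_p^p\le CG(h)$.*

*Proof.* Again $w_h$ is a Lipschitz function of $(\phi,h)$ bounded by $|h|$. In the notation above, the chain rule gives
$$|\nabla w_h|^p\le C(\mu^2\alpha^p+\mu^{2-p}\beta^p).$$
If $\beta\le\mu\alpha$, then $\mu^{2-p}\beta^p\le\mu^2\alpha^p$. Otherwise $\mu(\alpha+\beta)\le2\beta$, and so $\mu^{2-p}\beta^p\le2(\alpha+\beta)^{p-2}\beta^2$. Apply (3.1). ∎

### A Bochner estimate

The next lemma is where the condition $p>n$ enters. On $\Omega\setminus Z$ put
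$$f=-\log\phi,\qquad H=D^2f,\qquad W=\frac{s^{p-2}|H|^2}{1+s^2}.$$

**Lemma 4.** *Let $p>2$. Then*
$$W\ge c\,s^{2-p}/(1+s^2).\tag{3.4}$$
*For $h\in C_c^\infty(\Omega)$ supported in a compact set $F$,*
$$\int W\,|Jh|^2\le C_F\,Q(h).\tag{3.5}$$
*If also $p>n$, the constant does not depend on $F$.*

*Proof.* We have $|\nabla f|=s$ and
$$\Delta_pf=\lambda+(p-1)s^p.\tag{3.6}$$
Put $\nu=\nabla f/s$ and
$$B=s^{p-2}(\mathrm{Id}+(p-2)\nu\otimes\nu),\qquad \mathcal Lw=\phi^{-p}\operatorname{div}(\phi^pB\nabla w).$$
At a given point, choose coordinates in which $\nu$ is the first basis vector. Then (3.6) reads
$$L(H):=(p-1)H_{11}+\sum_{j>1}H_{jj}=\lambda s^{2-p}+(p-1)s^2.\tag{3.7}$$
Thus $|H|\ge cs^{2-p}$, which gives (3.4).

Differentiating (3.6) gives $\operatorname{div}(B\nabla f_i)=pB\nabla f\cdot\nabla f_i$, that is, $\mathcal Lf_i=0$. Hence
$$\mathcal L(s^2/2)=s^{p-2}P_0,\qquad P_0=|H|^2+(p-2)|H\nu|^2 .$$
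Since $\nabla s=H\nu$, the chain rule gives
$$\mathcal L\big(\tfrac12\log(1+s^2)\big)=\frac{s^{p-2}}{(1+s^2)^2}\,(P_0+s^2P_1),$$
where
$$P_1=P_0-2|H\nu|^2-2(p-2)H_{11}^2=-(p-1)H_{11}^2+(p-2)\sum_{j>1}H_{1j}^2+\sum_{i,j>1}H_{ij}^2 .$$

Suppose $p>n$. On the hyperplane $L(H)=0$ of symmetric matrices, Cauchy–Schwarz gives
$$(p-1)H_{11}^2\le\frac{n-1}{p-1}\sum_{i,j>1}H_{ij}^2 .$$
So $P_1$ is positive definite on this hyperplane. Therefore $P_1\ge c|H|^2-CL(H)^2$ for all symmetric $H$.

For $s$ below a small constant, $P_0+s^2P_1\ge|H|^2/2$. For $s$ above that constant, (3.7) gives $0\le L(H)\le Cs^2$. Thus $\Psi=\frac12\log(1+s^2)$ satisfies
$$\mathcal L\Psi\ge cW-Cs^p,\qquad B\nabla\Psi\cdot\nabla\Psi\le CW\tag{3.8}$$
on $\Omega\setminus Z$. If $p\le n$, take $\Psi=s^2/2$ instead. Since $s$ is bounded on $F$, (3.8) then holds on $F\setminus Z$ with constants depending on $F$.

Let $g=h/\phi$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, nondecreasing, and zero near $0$. Then $\zeta(s)g^2$ has compact support in $\Omega\setminus Z$. Since $\Psi$ is an increasing function of $s$, we have $\zeta'(s)B\nabla s\cdot\nabla\Psi\ge0$. Integration by parts therefore gives
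$$\int\phi^p\zeta g^2\mathcal L\Psi\le-2\int\phi^p\zeta g\,B\nabla g\cdot\nabla\Psi .$$
By (3.8), Young's inequality and (3.2),
$$\int\phi^p\zeta g^2W\le C\int\phi^p\big(s^{p-2}|\nabla g|^2+s^pg^2\big)\le CQ(h).$$
Let $\zeta$ increase to $1$ on $(0,\infty)$. ∎

### Lipschitz boundaries

We use the following result of Lewis and Nyström [LN, Lemma 4.28]. Let $U>0$ be $p$-harmonic in a Lipschitz domain $D$ within a ball $B(w,2r)$, where $w\in\partial D$ and $r$ is below the scale of the Lipschitz charts. Suppose $U$ vanishes continuously on $\partial D\cap B(w,2r)$. Then
$$|\nabla U|\ge c\,U/\operatorname{dist}(\cdot,\partial D)\quad\text{in }D\cap B(w,cr),$$
where $c>0$ depends only on $p$, $n$ and the Lipschitz constant.

**Lemma 5.** *If $n\geq 2$ and $\Omega$ is Lipschitz, then $s(x)\to\infty$ as $x\to\partial\Omega$.*

*Proof.* Otherwise there are points $x_m$, converging to a boundary point, with $s(x_m)$ bounded. Let $r_m=\operatorname{dist}(x_m,\partial\Omega)$. Extend $\phi$ by zero and put
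$$\phi_m(x)=\phi(x_m+r_mx)/\phi(x_m),\qquad\Omega_m=(\Omega-x_m)/r_m .$$
Along a subsequence, $\Omega_m$ converges locally to a Lipschitz epigraph $D$. The function $\phi_m$ solves $-\Delta_p\phi_m=\lambda r_m^p\phi_m^{p-1}$ in $\Omega_m$ and is a subsolution in $\mathbb R^n$.

Fix $\rho>0$. For large $m$, Harnack chains give $\phi_m\le C_\rho\operatorname{dist}(\cdot,\partial\Omega_m)^{-\kappa}$ in $\Omega_m\cap B_{2\rho}$, with $C_\rho$ and $\kappa>0$ independent of $m$. Hence $\phi_m^{1/(2\kappa)}$ is bounded in $L^1(B_{2\rho})$. The local maximum principle, which holds with any positive exponent, bounds $\phi_m$ on $B_\rho$.

By the boundary Hölder estimate [Tr] and the interior $C^{1,\alpha}$ estimate [DB], a subsequence converges locally uniformly in $\mathbb R^n$ and in $C^1_{\rm loc}(D)$. The limit $U$ is positive and $p$-harmonic in $D$, and vanishes continuously on $\partial D$. Moreover $|\nabla U(0)|=\lim r_ms(x_m)=0$. This contradicts the Lewis–Nyström estimate applied with $r$ large. ∎

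### The spectrum

**Proposition 6.** *Under the hypotheses of Theorem A, $J$ is compact. The operator $K$ is compact, self-adjoint and positive definite. Its largest eigenvalue is $1$, with eigenspace $\mathbb Re$.*

*Proof.* *Case $p\le2$.* Hölder's inequality gives $\|\nabla h\|_p^2\le CQ(h)$, so $\mathcal H=\mathcal D$. Apply Lemma 3 to $\varepsilon h$ and let $\varepsilon\to0$. This gives $|Jh|^{2/p}\in W_0^{1,p}$ and
$$\big\|\nabla|Jh|^{2/p}\big\|_p^p\le CQ(h).$$
By Rellich's theorem, a bounded sequence in $\mathcal H$ has a subsequence along which $h_m$ converges a.e. and $|Jh_m|^2$ converges in $L^1$. Then $Jh_m$ converges in $L^2$.

*Case $p>2$.* Now $Q(h)\le C\|\nabla h\|_p^2$, so $\mathcal D=W_0^{1,p}$ and $C_c^\infty(\Omega)$ is dense in $\mathcal H$. By Lemma 4, $|\nabla\phi|^{2-p}$ is locally integrable. Cauchy–Schwarz and (3.2) then identify $\mathcal H$ with a subspace of $W^{1,1}_{\rm loc}(\Omega)$.

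Consider a family of functions $h\in C_c^\infty(\Omega)$ with $Q(h)\le C$ on which (3.5) holds uniformly. For $0<\sigma\le1$, let $\chi=\chi(s)$ be a smooth cutoff that is $0$ for $s\le\sigma/2$ and $1$ for $s\ge\sigma$. By (3.4) and (3.5),
$$\|(1-\chi)Jh\|_2^2\le C\sigma^{p-2}.$$
Since $Jh=\phi^{p/2}g$, we also have
$$|\nabla(\chi Jh)|^2\le C_\sigma\,\phi^p\big(s^{p-2}|\nabla g|^2+s^pg^2+Wg^2\big).$$
So $\chi Jh$ is bounded in $W_0^{1,2}$ for each $\sigma$. It follows that the functions $Jh$ form a precompact set in $L^2$. If $p>n$, this proves that $J$ is compact.

If instead $\Omega$ is Lipschitz, use Lemma 5 to choose $\rho\in C_c^\infty(\Omega)$ with $s\ge1$ on the support of $1-\rho$ in $\Omega$. By (3.2), $Q(\rho h)\le CQ(h)$, so the preceding argument applies to $\rho h$. Also by (3.2), $\|\nabla J((1-\rho)h)\|_2^2\le CQ(h)$. Hence $J$ is compact.

*The top eigenvalue.* The range of $J$ is dense, because $C_c^\infty(\Omega\setminus Z)\subset\mathcal D$. So $K$ is positive definite. The equation of $\phi$ gives $Ke=e$. Identity (3.3) extends to $\mathcal H$ by (3.2), and shows that $\|K\|\le1$. If $Ky=y$, then $y=Jh$ for some $h$ that makes the left side of (3.3) zero. Then $h/\phi\in W^{1,1}_{\rm loc}(\Omega)$ has zero gradient, so it is constant. ∎

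## 4. Proof of Theorem A

We conjugate $T$ by the Mazur map:
$$\mathcal T=MTM^{-1}:L^2\to L^2 .$$
This map is continuous, injective and homogeneous of degree one, and $\mathcal Te=e$.

**Lemma 7.** *For $h\in W_0^{1,p}$ and $u\in L^p$,*
$$\|M(\phi+h)-e\|_2^2\le CG(h),\qquad G(Tu-\phi)\le C\|Mu-e\|_2^2.\tag{4.1}$$

*Proof.* If $p\le2$, then $|M(\phi+h)-e|^2\asymp w_h^p$. The first bound follows from Lemma 3 and Poincaré's inequality. If $p>2$, then
$$|M(\phi+h)-e|^2\asymp|Jh|^2+|h|^p,\qquad G(h)\asymp Q(h)+\|\nabla h\|_p^p,\tag{4.2}$$
and we use (3.2) and Poincaré's inequality.

For the second bound, let $v=Tu$ and $\omega(t)=(\phi+t)^{p-2}t$. Subtract the equations of $v$ and $\phi$ and test with $v-\phi$:
$$G(v-\phi)\le C\int\omega(|u-\phi|)\,|v-\phi| .$$
The function $\omega$ is increasing. With $\sigma=\min\{1,p-1\}$, it satisfies $\omega(t/N)\le N^{-\sigma}\omega(t)$ for $N\ge1$. Separating the cases $t'\le Nt$ and $t'>Nt$ gives
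$$\omega(t)t'\le N\omega(t)t+N^{-\sigma}\omega(t')t' .$$
Hence $G(v-\phi)\le CN\|Mu-e\|_2^2+CN^{-\sigma}\|Mv-e\|_2^2$. For large $N$, the first bound absorbs the last term. ∎

**Proposition 8.** *Under the hypotheses of Theorem A,*
$$\mathcal T(e+y)=e+Ky+o(\|y\|_2)\quad\text{as }y\to0\text{ in }L^2 .$$

*Proof.* Let $0<\varepsilon_m=\|y_m\|_2\to0$. It suffices to prove the expansion along a subsequence. We may assume $y_m/\varepsilon_m\rightharpoonup y$, and then $Ky_m/\varepsilon_m\to Ky$ strongly. Put
$$u_m=M^{-1}(e+y_m),\qquad v_m=Tu_m,\qquad h_m=(v_m-\phi)/\varepsilon_m .$$
We may assume that $u_m\to\phi$ and $\nabla v_m\to\nabla\phi$ a.e., with majorants in $L^p$. By Lemma 7, $G(\varepsilon_mh_m)\le C\varepsilon_m^2$.

*Step 1: compactness.* If $p\le2$, then $h_m$ is bounded in $W_0^{1,p}$ by (2.4). A subsequence converges weakly and a.e. to some $h\in W_0^{1,p}$. By Lemma 3, $\varepsilon_m^{-2/p}w_{\varepsilon_mh_m}$ is also bounded in $W_0^{1,p}$.

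If $p>2$, then (4.2) shows that $h_m$ is bounded in $\mathcal H$ and that $\varepsilon_m^{1-2/p}h_m$ is bounded in $W_0^{1,p}$. Along a subsequence, $h_m\rightharpoonup h$ in $\mathcal H$, and $Jh_m\to Jh$ in $L^2$ and a.e.

In both cases $h_m\to h$ a.e., and the functions $|Mv_m-e|^2/\varepsilon_m^2$ are uniformly integrable. By Vitali's theorem,
$$(Mv_m-e)/\varepsilon_m\to\tfrac p2\,\phi^{p/2-1}h\quad\text{in }L^2.\tag{4.3}$$

*Step 2: the limit equation.* Put
$$A_m=\int_0^1Da\big(\nabla\phi+t\nabla(v_m-\phi)\big)\,dt,\qquad \beta_m=\frac{a(u_m)-a(\phi)}{Mu_m-M\phi},$$
where $\beta_m$ is defined by continuity where $u_m=\phi$. For $\xi\in\mathcal D$,
$$\int A_m^{1/2}\nabla h_m\cdot A_m^{1/2}\nabla\xi=\lambda\int\frac{y_m}{\varepsilon_m}\,\beta_m\xi.\tag{4.4}$$

By (2.2), $A_m^{1/2}\nabla h_m$ is bounded in $L^2$. By Egorov's theorem, $A_m\to A$ uniformly on compact subsets of $\Omega\setminus Z$ of almost full measure. On these sets $\nabla h_m\rightharpoonup\nabla h$. Hence $A_m^{1/2}\nabla h_m\rightharpoonup A^{1/2}\nabla h$ in $L^2$. In particular, $h\in\mathcal H$ also when $p\le2$.

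Dominated convergence gives
$$A_m^{1/2}\nabla\xi\to A^{1/2}\nabla\xi,\qquad\beta_m\xi\to\tfrac{2(p-1)}pJ\xi\qquad\text{in }L^2 .$$
For $p\le2$, the domination comes from $A_m\le CA$ and $\beta_m\le C\phi^{p/2-1}$. For $p>2$, it comes from (2.2), (2.3) and the $L^p$ majorants.

Passing to the limit in (4.4) gives $h=\frac{2(p-1)\lambda}pJ^*y$. So the limit in (4.3) is $Ky$. ∎

**Proof of Theorem A.** The spectral assertion is Proposition 6. In this proof, unmarked norms are $L^2$ norms. For small $y\perp e$, write
$$\mathcal T(e+y)=\tau(y)\,(e+\Phi(y)),\qquad\Phi(y)\perp e .$$
By Proposition 8, $\tau(y)=1+o(\|y\|)$ and $\Phi(y)=Ky+o(\|y\|)$. Given $q\in(\theta_2,1)$, we therefore have
$$\|\Phi(y)\|\le q\|y\|\quad\text{for all small }y\perp e.\tag{4.5}$$
By injectivity, $\Phi(y)\ne0$ when $y\ne0$. Put $\rho(y)=\|\Phi(y)\|/\|y\|$.

*Claim.* If $y_m\to0$, $\rho(y_m)\to\alpha>0$ and $\rho(\Phi(y_m))\to\beta$, then $\beta\ge\alpha$. If equality holds, then $\alpha$ is an eigenvalue of $K$ on $e^\perp$.

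To see this, assume $y_m/\|y_m\|\rightharpoonup y$, so that $\|y\|\le1$. Since $K$ is compact, $\|Ky\|=\alpha$ and $\|K^2y\|=\alpha\beta$. Thus $\alpha^2=\langle K^2y,y\rangle\le\alpha\beta$. Equality forces $K^2y=\alpha^2y$, and hence $Ky=\alpha y$. This proves the claim.

Let $t>0$ not be an eigenvalue. Arguing by contradiction from the claim, we obtain
$$\rho(y)\ge t\ \Longrightarrow\ \rho(\Phi(y))\ge t\qquad\text{for all sufficiently small }y\neq0.\tag{4.6}$$

(1) By homogeneity, assume $\psi=\phi$. For large $k$, write $M\psi_k=t_k(e+y_k)$ with $y_k\perp e$. Then
$$t_k\to1,\qquad 0\ne y_k\to0,\qquad y_{k+1}=\Phi(y_k),\qquad t_{k+1}=\tau(y_k)t_k .$$
Summing with (4.5) gives $t_k-1=o(\|y_k\|)$. Hence $d_k/\|y_k\|\to1$.

If $\rho(y_k)$ did not converge, we could choose a non-eigenvalue $t$ strictly between its lower and upper limits. This contradicts (4.6). By the claim, the limit is either $0$ or some $\theta_j$ with $j\ge2$.

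(2) By Lemma 7 and (2.1),
$$cd_k^2\le G(\psi_k-\phi)\asymp\|M\nabla\psi_k-M\nabla\phi\|^2\le Cd_{k-1}^2 .$$
The equation of $\phi$ gives
$$\delta(\psi_k)=\int b(\nabla\psi_k,\nabla\phi)-\lambda\int b(\psi_k,\phi)\le Cd_{k-1}^2 .$$
By (2.6) and part (1), $\delta(\psi_k)\ge c(d_k-d_{k+1})^2\ge cd_k^2$ for large $k$. Since $d_k^{1/k}\to\theta$ and $\|\psi_k\|_p\to1$, part (2) follows.

(3) Choose $t$ strictly between $\theta_2$ and the largest eigenvalue below $\theta_2$. Consider the data $M^{-1}(c(e+y))$, where $c>0$ and $y\perp e$ is small and nonzero with $\rho(y)>t$. They form an open set. By (4.5), the product of the factors $\tau(y_k)$ converges to a positive number, so $\psi\ne0$. By (4.6), $\theta=\theta_2$.

By density, there is $y\perp e$ with $y/e$ bounded and $\|Ky\|>t\|y\|$. For small $\varepsilon>0$, the function $M^{-1}(e+\varepsilon y)$ is positive and belongs to this open set.

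(4) By Rellich's theorem and simplicity, $\mathcal N_\eta$ lies in an arbitrarily small $L^p$ neighbourhood of $\{\pm\phi\}$ when $\eta$ is small. For $u\in\mathcal N_\eta$ we can thus write $MT^ku=\pm t_k(e+y_k)$ for all $k\ge0$. By (4.5), uniformly in $u$,
$$\|y_k\|+|t_k-t_\infty|\le Cq^k,\qquad t_\infty\asymp1 .$$
So $T^\infty u=c\phi$ with $|c|\asymp1$. Lemma 7 gives $G(c^{-1}T^ku-\phi)\le Cq^{2k}$ for $k\ge1$. Now apply (2.4). ∎

## 5. Proof of Theorem B

In this section $p>2$ and $\Omega$ is any bounded domain.

**Lemma 9.** *Let $v\in W_0^{1,p}$ and $c=\int\phi^{p-1}v$. Then $\|\nabla(v-c\phi)\|_p^p\le C\delta(v)$.*

*Proof.* Put $Yh=(h/\phi)\nabla\phi$ and $Xh=\nabla h-Yh=\phi\nabla(h/\phi)$. For $h\in C_c^\infty(\Omega)$, testing the equation of $\phi$ with $|h|^p/\phi^{p-1}$ gives
$$\lambda\|h\|_p^p=p\int a(Yh)\cdot\nabla h-(p-1)\|Yh\|_p^p=\|Yh\|_p^p+p\int a(Yh)\cdot Xh.\tag{5.1}$$
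The first equality implies $\|Yh\|_p\le p'\|\nabla h\|_p$. Hence $X$ and $Y$ are bounded from $W_0^{1,p}$ to $L^p$, and (5.1) holds on $W_0^{1,p}$. The two equalities give, respectively,
$$\delta(h)=\int b(\nabla h,Yh)\ge C^{-1}\|Xh\|_p^p,\qquad \|\nabla h\|_p\le C(\|h\|_p+\|Xh\|_p).$$
The kernel of $X$ is $\mathbb R\phi$. The usual contradiction argument with Rellich's theorem therefore gives $\|\nabla h\|_p\le C\|Xh\|_p$ whenever $\int\phi^{p-1}h=0$. Apply this to $h=v-c\phi$, for which $Xh=Xv$. ∎

**Lemma 10 (a Łojasiewicz inequality).** *There are $\eta_0\in(0,1]$ and $C$ with the following property. If $0\neq v\in W_0^{1,p}$, $R(v)\le\lambda+\eta_0$, and $-\Delta_pv=\lambda a(v)+r$ with $r\in L^{p'}$, then*
$$\delta(v)\le C\|r\|_{p'}^{p'} .$$

*Proof.* For small $\eta_0$, the constant $c$ of Lemma 9 satisfies $|c|\ge\|v\|_p/2$. By homogeneity, assume $c=1$. Then $h=v-\phi$ satisfies $\|h\|_p^p\le C\delta(v)\le C\eta_0$. Put $\Sigma=\delta(v)+\|r\|_{p'}^{p'}$. Below, $o(1)$ tends to zero with $\eta_0$, uniformly in $v$.

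On $\{v<3\phi/4\}$ we have $\phi+|v|\le C|h|$. Since $\phi>0$, this set has measure $o(1)$. For $t\in\{1/2,3/4\}$ put $z_t=(t\phi-v)_+$. Sobolev's inequality gives $\|z_t\|_p\le o(1)\|\nabla z_t\|_p$. Subtract the equations of $t\phi$ and $v$, and test with $z_t$:
$$\|\nabla z_t\|_p^p\le C\big(\|h\|_p^{p-1}+\|r\|_{p'}\big)\|z_t\|_p .$$
Thus $\|z_t\|_{W^{1,p}}^p\le o(1)\Sigma$. On $S=\{v<\phi/2\}$ we have $\phi=4(z_{3/4}-z_{1/2})$ and $v=\phi/2-z_{1/2}$. Therefore
$$\int_S\big(|\nabla\phi|^p+|\nabla v|^p+\phi^p+|v|^p\big)\le o(1)\Sigma.\tag{5.2}$$

Let $\xi=\phi^p/\max\{v,\phi/2\}^{p-1}$. Then $\xi\in W_0^{1,p}$ and $|v-\xi|\le C|h|$. Testing the equation of $v$ with $v-\xi$ gives
$$\delta(v)=\int r(v-\xi)+\int\big(a(\nabla v)\cdot\nabla\xi-\lambda a(v)\xi\big).$$
Outside $S$, Picone's inequality bounds the last integrand by $|\nabla\phi|^p-\lambda\phi^p$, whose integral over $\Omega$ is zero. On $S$ we have $\xi=2^{p-1}\phi$. By (5.2), the last integral is thus at most $o(1)\Sigma$. Hence
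$$\delta(v)\le C\|r\|_{p'}\,\delta(v)^{1/p}+o(1)\Sigma .$$
Take $\eta_0$ small and apply Young's inequality. ∎

**Proof of Theorem B.** Let $u\in\mathcal N_\eta$ with $\eta\le\eta_0$. Put $\psi_k=T^ku$, $\delta_k=\delta(\psi_k)$ and $N_k=\|\psi_k\|_p$. By Lemma 1, the sequences $R(\psi_k)$, $\delta_k$ and $N_k$ are nonincreasing. The constants below do not depend on $u$ or $\eta$.

Apply Lemma 10 to $v=\psi_{k+1}$ with $r=\lambda(a(\psi_k)-a(\psi_{k+1}))$. By (2.3), Hölder's inequality and (2.6),
$$\|r\|_{p'}^2\le C\|M\psi_k-M\psi_{k+1}\|_2^2\le C(\delta_k-\delta_{k+1}).$$
With $\gamma=(p-2)/p$, this gives
$$\delta_{k+1}^{1+\gamma}\le C(\delta_k-\delta_{k+1}).$$
As long as $\delta_{k+1}>0$, it follows that $\delta_{k+1}^{-\gamma}-\delta_k^{-\gamma}\ge c$. If $\delta_{k+1}\ge\delta_k/2$, this comes from the mean value theorem. Otherwise it comes from $\delta_k\le1$. Hence
$$\delta_k\le\min\{\eta,\ Ck^{-p/(p-2)}\}.\tag{5.3}$$

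By (2.5), $N_{k+1}^p\ge N_k^p\,(R(\psi_k)/\lambda)^{-p'}$. So $0\le N_k^p-N_{k+1}^p\le p'\delta_k/\lambda$. The bound (5.3) is summable, and its sum tends to zero with $\eta$. For small $\eta$ we obtain
$$N_\infty\ge\tfrac12,\qquad N_k-N_\infty\le Ck^{-2/(p-2)} .$$
This proves $T^\infty u\ne0$ and the bound on $R(\psi_k)-\lambda$.

Write $\psi_k=c_k\phi+h_k$ as in Lemma 9. Then $\|\nabla h_k\|_p\le C\delta_k^{1/p}$ and $\big||c_k|-N_k\big|\le\|h_k\|_p$. By (2.1) and (2.6), $\|\psi_{k+1}-\psi_k\|_p^p\le C\eta$. So for small $\eta$, all the $c_k$ have the same sign. Consequently
$$\|\nabla(\psi_k-T^\infty u)\|_p\le C\big(\delta_k^{1/p}+N_k-N_\infty\big)\le Ck^{-1/(p-2)} .\qquad∎$$

## 6. Proof of Theorem C

Let $2<p\le n$. We construct a potential whose ground state is constant on a small ball. A perturbation of size $t$ in that ball costs energy $t^p$ rather than $t^2$. We then imitate the potential by small holes.

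Call $D$ *admissible* if it is the unit ball $B_1$ minus finitely many disjoint closed balls contained in $B_1\setminus\{0\}$.

**Lemma 11.** *Let $D$ be admissible and $\overline{B_r}\subset D$. There is $\kappa>0$ such that the following holds for all small $t>0$. There are an admissible $D'$, obtained from $D$ by removing balls inside $B_r$, and nonnegative $v^0,v^1\in C_c^\infty(D'\setminus\{0\})$, such that*
$$\|v^i\|_p=1,\qquad R(v^i)<\lambda(D')+2t^p,\qquad\|Mv^0-Mv^1\|_2>\kappa t.\tag{6.1}$$

*Proof.* *Step 1: a flat ground state.* Let $w$ be the positive ground state of the smooth domain $D\setminus\overline{B_{r/2}}$, and let $\Lambda$ be its eigenvalue. Extended by zero, $w$ is continuous. Choose $\tau>0$ with $3\tau<\min_{\partial B_r}w$.

By mollifying $\max\{x,2\tau\}$, we obtain a smooth convex function $\Gamma$ with
$$\Gamma=2\tau\text{ on }[0,\tau],\qquad\Gamma(x)=x\text{ for }x\ge3\tau,\qquad0\le\Gamma'\le1,\qquad\Gamma(x)\ge x .$$
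Put $U=\Gamma(w)$ in $B_r$ and $U=w$ elsewhere. Then $U\in C^1(D)\cap W_0^{1,p}(D)$ is positive, and it is constant on $B_{r/2}$. In $B_r$,
$$-\Delta_pU=\Lambda\,\Gamma'(w)^{p-1}w^{p-1}-\big((\Gamma')^{p-1}\big)'(w)\,|\nabla w|^p\le\Lambda U^{p-1}.$$
So $V=\Lambda+\Delta_pU/U^{p-1}$ is continuous, nonnegative and compactly supported in $B_r$. It equals $\Lambda$ on $B_{r/2}$.

Normalize so that $\|U\|_p=1$, and put $I(v)=\int_D(|\nabla v|^p+V|v|^p)$. Since $U$ is a positive solution of $-\Delta_pU+VU^{p-1}=\Lambda U^{p-1}$, Picone's inequality gives
$$I(v)\ge\Lambda\|v\|_p^p\quad\text{on }W_0^{1,p}(D),\qquad I(U)=\Lambda.\tag{6.2}$$

Fix $0\le\chi\in C_c^\infty(B_{r/2})$ with $\|\nabla\chi\|_p=1$. On $B_{r/2}$ we have $\nabla U=0$ and $V=\Lambda$, so
$$I(U+t\chi)-\Lambda\|U+t\chi\|_p^p=t^p .$$
Also $\|U+t\chi\|_p^p\ge1+ct$. Hence, for some $\kappa>0$ and all small $t$, the function $U_t=(U+t\chi)/\|U+t\chi\|_p$ satisfies
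$$I(U_t)\le\Lambda+t^p,\qquad\|MU_t-MU\|_2\ge2\kappa t.\tag{6.3}$$
For the second bound, integrate only over $D\setminus B_{r/2}$.

*Step 2: replacing $V$ by holes.* Consider the cubes of the lattice $\ell\mathbb Z^n$ whose centres $x_i$ satisfy $V(x_i)>0$. Let $B^i$ be their inscribed balls. For small $\ell$, these lie in $B_r\setminus\{0\}$.

From each $B^i$ remove the concentric closed ball whose $p$-capacity relative to $B^i$ is $V(x_i)\ell^n$. This is possible because $p\le n$: the capacity then takes every value in $(0,\infty)$ as the inner radius varies. Call the resulting admissible domain $D_\ell$.

Let $\omega_\ell$ be $0$ on the holes, $1$ outside the balls $B^i$, and radial and $p$-harmonic in the annuli. In the $i$-th annulus,
$$\int|\nabla\omega_\ell|^p=V(x_i)\ell^n,\qquad|\nabla\omega_\ell|^{p-1}=\frac{V(x_i)\ell^n}{|\mathbb S^{n-1}|\,|x-x_i|^{n-1}} .$$
So $\|\nabla\omega_\ell\|_p$ is bounded and $\int|\nabla\omega_\ell|^{p-1}=O(\ell)$. By interpolation, $\int|\nabla\omega_\ell|^\sigma\to0$ for $0<\sigma<p$. By Poincaré's inequality in the balls $B^i$, $\omega_\ell\to1$ in $L^p$.

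Suppose that $z_\ell\in W_0^{1,p}(D_\ell)$ and $z_\ell\rightharpoonup z$ in $W_0^{1,p}(D)$. Integration by parts in the annuli gives
$$\int a(\nabla\omega_\ell)\cdot\nabla z_\ell=\sum_i\frac{V(x_i)\ell^n}{|\partial B^i|}\int_{\partial B^i}z_\ell\ \longrightarrow\ \int Vz.\tag{6.4}$$
The limit holds because, by the trace and Poincaré inequalities, replacing sphere averages by cube averages changes the sum by at most $C\ell\|\nabla z_\ell\|_1$.

Let $\zeta\in C_c^\infty(D)$. Since $p>2$, we have
$$|a(y+y')-a(y)-a(y')|\le C\big(|y|^{p-2}|y'|+|y||y'|^{p-2}\big).$$
Both $p'$ and $(p-2)p'$ are less than $p$. Hence
$$a(\nabla(\zeta\omega_\ell))=a(\nabla\zeta)+a(\zeta)\,a(\nabla\omega_\ell)+o(1)\quad\text{in }L^{p'} .$$
Apply (6.4) to $a(\zeta)z_\ell$. Since $a(\nabla\omega_\ell)\rightharpoonup0$ in $L^{p'}$ and $z_\ell\to z$ in $L^p$, we obtain
$$\int a(\nabla(\zeta\omega_\ell))\cdot\nabla z_\ell\ \longrightarrow\ \int\big(a(\nabla\zeta)\cdot\nabla z+Va(\zeta)z\big).\tag{6.5}$$

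Taking $z_\ell=\zeta\omega_\ell$ gives $\|\nabla(\zeta\omega_\ell)\|_p^p\to I(\zeta)$. For general $z_\ell$, apply Hölder's inequality to the left side of (6.5) and then let $\zeta\to z$. This gives $I(z)\le\liminf\|\nabla z_\ell\|_p^p$. Applying this to the normalized ground states of $D_\ell$ and using (6.2), we get
$$\liminf_{\ell\to0}\lambda(D_\ell)\ge\Lambda .$$

*Step 3: conclusion.* Fix $t$. Approximate $U$ and $U_t$ in $W_0^{1,p}(D)$ by nonnegative $\zeta^0,\zeta^1\in C_c^\infty(D)$. Take $D'=D_\ell$ with $\ell$ small. By (6.3) and Step 2, the normalizations of $\zeta^i\omega_\ell$ satisfy (6.1). A point has zero $p$-capacity, so these functions can be approximated by nonnegative elements of $C_c^\infty(D'\setminus\{0\})$. The strict inequalities persist. ∎

**Proof of Theorem C.** Every subdomain of $B_1$ has first eigenvalue at least $\lambda(B_1)$. By (2.6) and Cauchy–Schwarz, there is therefore $C_0=C_0(p,n)$ such that on every such domain
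$$\|MT^kv-Mv\|_2^2\le C_0\,k\,\delta(v).\tag{6.6}$$
Let $C_1=C_1(p)$ be a Lipschitz constant for $M$ on the ball of radius $2$ in $L^p$.

Start with $D_0=B_1$ and $k_0=0$. At stage $j$, choose $r_j<2^{-j}$ so that $\overline{B_{r_j}}\subset D_{j-1}$ and this ball misses the supports of all functions chosen earlier. Let $\kappa_j$ be given by Lemma 11 for $D_{j-1}$ and $r_j$. For $k_j>k_{j-1}$, define $t_j$ by
$$2C_0k_jt_j^p=(\kappa_jt_j/6)^2,\qquad\text{that is,}\qquad t_j=\Big(\frac{\kappa_j^2}{72C_0k_j}\Big)^{1/(p-2)} .$$
Since $\varepsilon_k\to0$, we can take $k_j$ so large that Lemma 11 applies with $t=t_j\le1/j$ and
$$\kappa_jt_j\ge6C_1\,\varepsilon_{k_j}k_j^{-1/(p-2)}.\tag{6.7}$$
The lemma supplies $D_j$, $v_j^0$ and $v_j^1$.

Put $\Omega=\bigcap_jD_j\setminus\{0\}$. This is the punctured ball minus a locally finite family of disjoint closed balls, so it is open and connected. All the functions $v_j^i$ belong to $C_c^\infty(\Omega)$. Since $\lambda(\Omega)\ge\lambda(D_j)$, they satisfy $\delta(v_j^i)<2t_j^p$ on $\Omega$.

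From now on $\phi$, $e$ and $T$ refer to $\Omega$. By (6.1), one of $v_j^0,v_j^1$, call it $v_j$, satisfies $\|Mv_j-e\|_2\ge\kappa_jt_j/2$. Both $Mv_j$ and $e$ are nonnegative unit vectors, so
$$\operatorname{dist}_{L^2}(Mv_j,\mathbb Re)\ge\|Mv_j-e\|_2/\sqrt2\ge\kappa_jt_j/3 .$$
By (6.6) and the choice of $t_j$,
$$\operatorname{dist}_{L^2}(MT^{k_j}v_j,\mathbb Re)\ge\kappa_jt_j/6 .$$
Since $\|T^{k_j}v_j\|_p\le1$, its nearest point in $\mathbb R\phi$ has norm at most $2$. Hence
$$\operatorname{dist}_{L^p}(T^{k_j}v_j,\mathbb R\phi)\ge\kappa_jt_j/(6C_1),$$
and (6.7) completes the proof. ∎

By Lemma 9, the same example shows that the exponent $p/(p-2)$ for the eigenvalue error in Theorem B is optimal.

## 7. Proof of Corollary D

Part (1) follows from Theorem A(4) and from Theorem C with $\varepsilon_k=1/k$.

For part (2), if $\psi\ne0$ then $R(\psi_k)\to\lambda$ by [HL1]. Conversely, if $R(\psi_k)\to\lambda$, then $\psi_k/\|\psi_k\|_p\in\mathcal N_\eta$ for large $k$. So $\psi\ne0$, by Theorem A(4) when $p\le2$ and by Theorem B when $p>2$.

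Finally, let $0\le u_0\not\equiv0$. We argue as in [Er]. All $\psi_k$ are nonnegative, and $R(\psi_k)$ decreases to some $\Lambda$. A subsequence of $\psi_k/\|\psi_k\|_p$ converges in $L^p$ to some $v\ge0$ with $\|v\|_p=1$. By (2.5) and the continuity of $T$,
$$R(Tv)=\Lambda=\lambda\|Tv\|_p^{1-p}.$$
This says that $\int a(v)\,Tv=\|Tv\|_p$, which is equality in Hölder's inequality. So $Tv$ is a positive multiple of $v$, and $v$ is a nonnegative eigenfunction with eigenvalue $\Lambda$. Hence $\Lambda=\lambda$. ∎

## References

- [AB] H. Attouch, J. Bolte, *On the convergence of the proximal algorithm for nonsmooth functions involving analytic features*, Math. Program. 116 (2009).
- [BEM] R. Biezuner, G. Ercole, E. Martins, *Computing the first eigenvalue of the p-Laplacian via the inverse power method*, J. Funct. Anal. 257 (2009).
- [BG] V. Bobkov, T. Galimov, *Inverse iteration method for higher eigenvalues of the p-Laplacian*, arXiv:2504.12836.
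- [BL] L. Brasco, E. Lindgren, *Uniqueness of extremals for some sharp Poincaré–Sobolev constants*, arXiv:2201.03394.
- [Bo] F. Bozorgnia, *Convergence of inverse power method for first eigenvalue of p-Laplace operator*, Numer. Funct. Anal. Optim. 37 (2016).
- [CM] D. Cioranescu, F. Murat, *Un terme étrange venu d'ailleurs*, Collège de France Seminar II, Pitman, 1982.
- [DB] E. DiBenedetto, *$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations*, Nonlinear Anal. 7 (1983).
- [DE] L. Diening, F. Ettwein, *Fractional estimates for non-differentiable elliptic systems with general growth*, Forum Math. 20 (2008).
- [DS] L. Damascelli, B. Sciunzi, *Regularity, monotonicity and symmetry of positive solutions of m-Laplace equations*, J. Differential Equations 206 (2004).
- [Er] G. Ercole, *Solving an abstract nonlinear eigenvalue problem by the inverse iteration method*, arXiv:1708.00116.
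- [FT] J. Fleckinger-Pellé, P. Takáč, *An improved Poincaré inequality and the p-Laplacian at resonance for p>2*, Adv. Differential Equations 7 (2002).
- [FZ] A. Figalli, Y. R.-Y. Zhang, *Sharp gradient stability for the Sobolev inequality*, Duke Math. J. 171 (2022).
- [He] P. Henning, *The dependency of spectral gaps on the convergence of the inverse iteration for a nonlinear eigenvector problem*, arXiv:2202.07593.
- [HL1] R. Hynd, E. Lindgren, *Inverse iteration for p-ground states*, Proc. Amer. Math. Soc. 144 (2016); arXiv:1502.02837.
- [HL2] R. Hynd, E. Lindgren, *Approximation of the least Rayleigh quotient for degree p homogeneous functionals*, J. Funct. Anal. 272 (2017).
- [HLq] R. Hynd, P. Lindqvist, *Isolation of the first eigenvalue of the vectorial p-Laplacian*, arXiv:2612.14120.
- [KL] B. Kawohl, P. Lindqvist, *Positive eigenfunctions for the p-Laplace operator revisited*, Analysis 26 (2006).
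- [KN] B. Kotschwar, L. Ni, *Local gradient estimates of p-harmonic functions, 1/H-flow, and an entropy formula*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
- [LFT] J. Laubmann, M. Friedrich, D. Tenbrinck, *Duality perspective on nonlinear eigenproblems*, arXiv:2511.19188.
- [Li] P. Lindqvist, *On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$*, Proc. Amer. Math. Soc. 109 (1990).
- [LN] J. Lewis, K. Nyström, *Boundary behavior and the Martin boundary problem for p harmonic functions in Lipschitz domains*, Ann. of Math. 172 (2010), 1907–1948.
- [Lo] H. Lou, *On singular sets of local solutions to p-Laplace equations*, Chinese Ann. Math. Ser. B 29 (2008).
- [Sa] S. Sarsa, *Note on an elementary inequality and its application to the regularity of p-harmonic functions*, Ann. Fenn. Math. 47 (2022).
- [Ta] P. Takáč, *On the Fredholm alternative for the p-Laplacian at the first eigenvalue*, Indiana Univ. Math. J. 51 (2002).
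- [Tr] N. Trudinger, *On Harnack type inequalities and their application to quasilinear elliptic equations*, Comm. Pure Appl. Math. 20 (1967).
- [YZ] N. Yessirkegenov, A. Zhangirbayev, *Explicit sharp gradient stability of the $L^p$-Poincaré inequality and fundamental gaps for the Dirichlet p-Laplacian operator*, arXiv:2610.27281.
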